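\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{res}[lemma]{Result}

\newcommand{\F}{\mathbb{F}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A short proof of the characterization of the bilinear $(d\times d)$-forms graph over $\F_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The bilinear forms graph $Bil_2(d\times d)$ has the binary $(d\times d)$-matrices as vertices, and joins two matrices when their difference has rank $1$. Gavrilyuk and Koolen proved that, for every $d\geq 3$, it is the only distance-regular graph with its intersection array. Their proof relies on the Terwilliger polynomial, a classification of semi-partial geometries, and a covering theorem for graphs.

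We give a short proof of their theorem, based on representing the vertices by unit vectors with inner products $2^{-\partial(x,y)}$. The required case of Terwilliger's inequality is derived directly, and semi-partial geometries and coverings are not needed.
\end{abstract}

\section{Introduction}

For a prime power $q$ and integers $e\geq d\geq 2$, the \emph{bilinear forms graph} $Bil_q(d\times e)$ is the Cayley graph of the additive group of $(d\times e)$-matrices over $\F_q$ with respect to the matrices of rank $1$. It is distance-regular of diameter $d$. (Terminology is collected in Section~\ref{sect-prelim}.)

The programme of Bannai and Ito \cite{BI} to classify the $Q$-polynomial distance-regular graphs of large diameter asks, among other things, which of the known graphs are determined by their intersection arrays; see \cite{DKT}. Following work of Huang \cite{Huang} and Cuypers \cite{Cuypers}, Metsch \cite{Metsch} showed that $Bil_q(d\times e)$, $d\geq 3$, is so determined when $q=2$ and $e\geq d+4$, and when $q\geq 3$ and $e\geq d+3$. These proofs look for large cliques by counting, which requires $e$ to exceed $d$.

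The case $q=2$, $e=d$ was settled by Gavrilyuk and Koolen \cite{GK}. Let us recall how. They first restrict the eigenvalues of the local graphs by means of the Terwilliger polynomial \cite{SN,GK15}. Using that eigenvalues are algebraic integers, they find the local spectrum and conclude that the local graphs are grids. (This method has recently been developed further by Gavrilyuk and Vidali \cite{GV}.) They then construct subgraphs of diameter $2$, identify these by Debroey's classification of certain semi-partial geometries \cite{Debroey}, and determine the balls of radius $2$. Finally, they prove that the bilinear forms graph is triangulable and apply the covering theorem of Munemasa and Shpectorov \cite{MS}.

In the present note we keep their division into a local and a global step, but shorten the argument by basing both steps on one tool. If $\Gamma$ has the intersection array of $Bil_2(d\times d)$, then its vertices can be represented by unit vectors $\hat{x}$, in a space of dimension one more than the valency, so that $\ip{\hat{x}}{\hat{y}}=2^{-\partial(x,y)}$. The local step is the following.

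\begin{prop}\label{prop-local}
If a distance-regular graph has the intersection array of $Bil_2(d\times d)$, $d\geq 3$, then all its local graphs are $(2^d-1)\times(2^d-1)$-grids.
\end{prop}

Here one application of the Cauchy--Schwarz inequality bounds the local eigenvalues, and one trace then determines them. The global step reads as follows.

\begin{theo}\label{theo-grid}
If a distance-regular graph has the intersection array of $Bil_2(d\times d)$, $d\geq 3$, and all its local graphs are $(2^d-1)\times(2^d-1)$-grids, then it is isomorphic to $Bil_2(d\times d)$.
\end{theo}

To prove it, we fix a vertex $x$ and show that, for each vertex $w$, the neighbours of $x$ that are closer to $w$ form the support of a bilinear form. This assigns a matrix to $w$. The vectors representing $x$ and its neighbours form a basis, and this forces the assignment to preserve all distances. Thus no local isomorphism has to be extended from one vertex to the next.

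The two statements together give the main theorem of \cite{GK}.

\begin{theo}[Gavrilyuk and Koolen {\cite[Theorem~1.3]{GK}}]\label{theo-main}
For every $d\geq 3$, the graph $Bil_2(d\times d)$ is, up to isomorphism, the only distance-regular graph with its intersection array.
\end{theo}

Apart from basic facts on distance-regular graphs, we quote only Shrikhande's characterization of the square grids. Several ideas, however, come from earlier work. Recognizing a distance-regular graph from a Euclidean representation goes back to Terwilliger \cite{Ter} and Neumaier \cite{Neu}; see \cite[Chapters~3 and~4]{BCN}. Lemma~\ref{lemma-eigen} is a special case of \cite[Proposition~1.1]{GK}, and the idea of obtaining it from a Gram determinant is Terwilliger's \cite{SN,GK15}. The Steiner triple systems of Lemma~\ref{lemma-sts} also occur in \cite{GK}, where they are deduced from Debroey's theorem.

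The paper is arranged as follows. Section~\ref{sect-prelim} sets up the representation. Theorem~\ref{theo-grid} is proved in Section~\ref{sect-grid}, and Proposition~\ref{prop-local} in Section~\ref{sect-main}; these two sections are independent of each other. Section~\ref{sect-remarks} comments on the scope of the argument.

\section{Definitions and preliminaries}\label{sect-prelim}

\subsection{Distance-regular graphs}

Let $\Gamma$ be a finite connected simple graph with distance function $\partial$ and diameter $d$. We write $\Gamma_i(x)$ for the set of vertices at distance $i$ from $x$, and put $\Gamma(x)=\Gamma_1(x)$. The graph induced on $\Gamma(x)$ is the \emph{local graph} at $x$. For a set $L$ of vertices, $\partial(w,L)$ is the least distance from $w$ to a vertex of $L$.

The graph $\Gamma$ is \emph{distance-regular} if there are numbers $c_i,a_i,b_i$ such that, whenever $\partial(x,w)=i$, the vertex $x$ has $c_i$, $a_i$ and $b_i$ neighbours at distance $i-1$, $i$ and $i+1$ from $w$, respectively. Its \emph{intersection array} is $\{b_0,\ldots,b_{d-1};c_1,\ldots,c_d\}$.

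Let $A_i$ be the $(0,1)$-matrix of the relation $\partial(y,z)=i$, and let $A=A_1$. We write $J$ and $\mathbf{1}$ for the all-one matrix and vector. In a distance-regular graph each $A_i$ is a polynomial in $A$. These polynomials, the number of vertices, and the spectrum of $A$ (with multiplicities) depend only on the intersection array \cite[Section~4.1]{BCN}.

\begin{res}[{\cite[Section~9.5.A]{BCN}}]
In $Bil_2(d\times d)$ the distance between $X$ and $Y$ is $\rk(X-Y)$. This graph is distance-regular with
\begin{equation}\label{eq-array}
b_i=(2^d-2^i)^2,\qquad c_i=2^{i-1}(2^i-1)\qquad(0\leq i\leq d).
\end{equation}
\end{res}

The \emph{$(n\times n)$-grid} has vertex set $U\times V$, where $|U|=|V|=n$, and two of its vertices are adjacent if they agree in exactly one coordinate. We call $\{u\}\times V$ the \emph{row} $u$ and $U\times\{v\}$ the \emph{column} $v$.

\begin{res}[Shrikhande \cite{Shr}]\label{res-shr}
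Let $n>4$. Suppose that a graph on $n^2$ vertices is regular of valency $2n-2$, that adjacent vertices have $n-2$ common neighbours, and that distinct non-adjacent vertices have two. Then it is the $(n\times n)$-grid.
\end{res}

From now on, $d\geq 3$ and $\Gamma$ is a distance-regular graph satisfying Eq.~(\ref{eq-array}). We put
\[
n=2^d-1,\qquad m=2^d-2,
\]
so that $b_0=n^2$, $b_1=m^2$, $b_2=(m-2)^2$, $a_1=2m$ and $c_2=6$.

\subsection{A Euclidean representation}

Let $K=\sum_i 2^{-i}A_i$, so that $K_{yz}=2^{-\partial(y,z)}$.

\begin{lemma}\label{lemma-rep}
There are vectors $\hat{z}\in\mathbb{R}^{n^2+1}$, one for each vertex $z$ of $\Gamma$, such that $\ip{\hat{y}}{\hat{z}}=2^{-\partial(y,z)}$ for all $y,z$.
\end{lemma}

\begin{proof}
We must show that $K$ is positive semidefinite of rank at most $n^2+1$. The spectrum of $K$ depends only on the intersection array, so we may assume that $\Gamma=Bil_2(d\times d)$.

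For $u,v\in\F_2^d$, put $\chi_{uv}(X)=(-1)^{u^{\top}Xv}$. The average of $\chi_{uv}(X)$ over all $u,v$ is the proportion of vectors $v$ with $Xv=0$, which is $2^{-\rk X}$. Hence $K=4^{-d}\sum_{u,v}\chi_{uv}\chi_{uv}^{\top}$. Since $\chi_{uv}=\mathbf{1}$ whenever $u=0$ or $v=0$, there are at most $n^2+1$ distinct vectors $\chi_{uv}$.
\end{proof}

The next lemma is all that we need of the $Q$-polynomial property, and it is used only in Section~\ref{sect-main}. Its proof is the usual argument for vanishing Krein parameters; compare \cite{CGS}. Put
\[
T=I+A,\qquad \tau_1=\tfrac12m^2,\qquad \tau_2=\tfrac14m^2-m-1.
\]

\begin{lemma}\label{lemma-krein}
Let $f$ be a real function on the vertices of $\Gamma$ with $f\perp\mathbf{1}$, and let $h=(T-\tau_1I)(T-\tau_2I)f$. Then $TKf=\tau_1Kf$, $Kh=0$, and
\[
\sum_z h(z)K_{xz}K_{yz}=0\qquad\text{for all vertices $x,y$.}
\]
\end{lemma}

\begin{proof}
If $\partial(y,z)=i$, then the $(y,z)$-entry of $T\sum_j t^jA_j$ is
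\[
t^i\big(1+n^2+c_i(t^{-1}-1)+b_i(t-1)\big).
\]
Substitute Eq.~(\ref{eq-array}) and take $t=\frac12$ and $t=\frac14$. With $K'=\sum_j4^{-j}A_j$, this gives
\[
(T-\tau_1I)K=(n+\tfrac12)J,\qquad (T-\tau_2I)K'=\tfrac32nK+\tfrac34J.
\]
All these matrices commute, and $Jf=0$. Therefore $TKf=\tau_1Kf$ and $Kh=K'h=0$.

Now $K'$ is the Gram matrix of the vectors $\hat{z}\otimes\hat{z}$, so $K'h=0$ implies $\sum_zh(z)\,\hat{z}\otimes\hat{z}=0$. It remains to take the inner product with $\hat{x}\otimes\hat{y}$.
\end{proof}

\section{The locally grid case}\label{sect-grid}

In this section we prove Theorem~\ref{theo-grid}, so we assume that all local graphs of $\Gamma$ are $(n\times n)$-grids.

A maximal clique of $\Gamma$ will be called a \emph{line}. A line through a vertex $x$ consists of $x$ and a row or a column of $\Gamma(x)$. Hence every line has $2^d$ vertices, and every edge lies on exactly two lines, which have no further vertex in common.

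\subsection{Distances to lines}

Given a vertex $x$, identify $\Gamma(x)$ with $U\times V$. For a vertex $w$ with $\partial(x,w)=i$, put
\[
S_w=\Gamma(x)\cap\Gamma_{i-1}(w),
\]
and let $U_w\subseteq U$ and $V_w\subseteq V$ be the sets of rows and of columns that meet $S_w$. For $w=x$ these three sets are empty.

\begin{lemma}\label{lemma-lines}
Let $\partial(x,w)=i$. Then the following hold.
\begin{itemize}
\item[$(i)$] Every row in $U_w$ and every column in $V_w$ contains exactly $2^{i-1}$ vertices of $S_w$, and $|U_w|=|V_w|=2^i-1$.
\item[$(ii)$] A vertex $(u,v)$ is at distance $i+1$ from $w$ if and only if $u\notin U_w$ and $v\notin V_w$.
\item[$(iii)$] Every line at distance $i$ from $w$ has exactly $2^i$ vertices in $\Gamma_i(w)$.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $i$, for all $x$ and $w$ at once. The case $i=0$ is clear, so let $i\geq 1$.

A row or column meeting $S_w$ forms with $x$ a line at distance $i-1$ from $w$. By induction it contains $2^{i-1}$ vertices of $S_w$. As $|S_w|=c_i$, we obtain $(i)$.

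A vertex of $\Gamma(x)\cap\Gamma_{i+1}(w)$ cannot share a row or a column with a vertex of $S_w$, so it lies in $(U\setminus U_w)\times(V\setminus V_w)$. This set has $(2^d-2^i)^2=b_i$ elements, and $(ii)$ follows.

For $(iii)$, take as $x$ a vertex of the line at distance $i$ from $w$. The rest of the line is, say, a row $u$, and $u\notin U_w$. By $(ii)$, the vertices of the line in $\Gamma_i(w)$ are $x$ and the $2^i-1$ vertices $(u,v)$ with $v\in V_w$.
\end{proof}

We record three consequences. First, a vertex outside a line has either $0$ or $2$ neighbours on it. Secondly, if $z\in\Gamma_2(x)$, then $S_z$ is the complement of a transversal in the $(3\times3)$-grid $U_z\times V_z$. So, for distinct $v,v'\in V_z$, there is exactly one row $u$ with $(u,v),(u,v')\in S_z$. Thirdly, put $\hat{L}=\sum_{y\in L}\hat{y}$ for a line $L$. If $\partial(w,L)=j$, then
\begin{equation}\label{eq-line}
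\ip{\hat{w}}{\hat{L}}=2^j\cdot2^{-j}+(2^d-2^j)2^{-j-1}=\tfrac12+2^{d-1}\cdot2^{-\partial(w,L)}.
\end{equation}

For the rest of the section the vertex $x$ is fixed. Every statement about columns has a counterpart for rows, with the same proof.

\subsection{Addition of rows and of columns}

\begin{lemma}\label{lemma-sts}
Any two distinct elements of $V$ lie in exactly one triple of the form $V_z$, $z\in\Gamma_2(x)$.
\end{lemma}

\begin{proof}
Let $v\neq v'$ and $u\in U$. Let $Z=Z(u;v,v')$ be the set of vertices of $\Gamma_2(x)$ adjacent to both $(u,v)$ and $(u,v')$. If $M$ is the line through these two vertices that misses $x$, then $x$ has no other neighbour on $M$. So $Z=M\setminus\{(u,v),(u,v')\}$, and $|Z|=2^d-2\geq3$. For $u_1\neq u$, the vertex $(u_1,v)$ is adjacent to $(u,v)$ but not to $(u,v')$. Hence
\begin{equation}\label{eq-one}
\text{$(u_1,v)$ has exactly one neighbour in $Z$.}
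\end{equation}

We first show that $V_z$ is the same for all $z\in Z$. Suppose that $z,z'\in Z$ and $V_z\neq V_{z'}$. The third column of $V_{z'}$ is not in $V_z$, and it contains two vertices of $S_{z'}$, both outside the row $u$. As $z$ and $z'$ are adjacent, these two vertices are within distance $2$ of $z$. By Lemma~\ref{lemma-lines}$(ii)$ their rows belong to $U_z$, and so $U_{z'}=U_z$.

Now take a third vertex $z''\in Z$. Since $V_{z''}$ differs from $V_z$ or from $V_{z'}$, the same argument gives $U_z=U_{z'}=U_{z''}=\{u,u_1,u_2\}$, say. Each of $z,z',z''$ has two neighbours in the column $v$, so it is adjacent to $(u_1,v)$ or to $(u_2,v)$. This contradicts (\ref{eq-one}).

Write $V(u;v,v')=\{v,v',v''\}$ for the common value of $V_z$, $z\in Z$. It remains to show that it does not depend on $u$. Let $u_1\neq u$, and let $z\in Z$ be adjacent to $(u_1,v)$. The second neighbour of $z$ in the row $u_1$ is not $(u_1,v')$, so it is $(u_1,v'')$. Thus $V(u_1;v,v'')=\{v,v',v''\}$. Repeating this step, we get $V(u_2;v,v')=\{v,v',v''\}$ for all $u_2\neq u_1$. Since $|U|\geq3$, every $u_2\in U$ arises for a suitable $u_1$.
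\end{proof}

We call these triples \emph{blocks}, and define a commutative addition on $\overline{V}=V\cup\{0\}$ by
\[
v+0=v,\qquad v+v=0,\qquad v+v'=v''\ \text{ if $\{v,v',v''\}$ is a block}.
\]
We define $\overline{U}$ and its addition in the same way. Associativity will be obtained in Section~\ref{sect-finish}.

\subsection{Vertices as bilinear forms}

For a vertex $w$, put $\overline{U}_w=U_w\cup\{0\}$ and $\overline{V}_w=V_w\cup\{0\}$. Let $\beta_w:\overline{U}_w\times\overline{V}_w\to\F_2$ be the characteristic function of $S_w$.

\begin{lemma}\label{lemma-form}
For every vertex $w$, the sets $\overline{U}_w$ and $\overline{V}_w$ are closed under addition, and $\beta_w$ is additive in each variable.
\end{lemma}

We first prove an identity between distances.

\begin{claim}\label{claim-parallel}
Let $\{v,v',v''\}$ be a block, let $u\in U$, and put $y=(u,v)$, $y'=(u,v')$, $y''=(u,v'')$. Let $M$ be the line through $y$ and $y'$ that misses $x$, and let $M''$ be the line formed by $x$ and the column $v''$. Then, for every vertex $w$,
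\begin{equation}\label{eq-parallel}
2^{-\partial(w,M)}-2^{-\partial(w,M'')}
=2^{-\partial(w,y)}+2^{-\partial(w,y')}-2^{-\partial(w,x)}-2^{-\partial(w,y'')}.
\end{equation}
\end{claim}

\begin{proof}
The lines $M$ and $M''$ are disjoint. Every vertex of $M$ has a neighbour on $M''$: the vertices $y,y'$ are adjacent to $x$, and every other $z\in M$ has $v''\in V_z$. So there are $2\cdot2^d$ edges between $M$ and $M''$. As a vertex of $M''$ lies on at most two of them, every vertex of $M''$ has a neighbour on $M$.

The line through $x,y,y',y''$ meets $M$ in $\{y,y'\}$ and $M''$ in $\{x,y''\}$. Hence the vertices of $M\setminus\{y,y'\}$ are at distance $2$ from $x$ and $y''$. For $w\in M$, the left side of Eq.~(\ref{eq-parallel}) is therefore $\frac12$, and the right side is $1+\frac12-\frac12-\frac12$ or $\frac12+\frac12-\frac14-\frac14$, which is also $\frac12$. In the same way, both sides equal $-\frac12$ for $w\in M''$.

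By Eq.~(\ref{eq-line}), the difference of the two sides is $\ip{\hat{w}}{\rho}$ for every $w$, where
\[
\rho=2^{1-d}(\hat{M}-\hat{M}'')-(\hat{y}+\hat{y}'-\hat{x}-\hat{y}'').
\]
This is a linear combination of the vectors $\hat{w}$, $w\in M\cup M''$, and we have just seen that it is orthogonal to all of them. Hence $\rho=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma-form}]
We may assume that $i=\partial(x,w)\geq1$. Let $v\in V_w$, and let $u$ be any row with $(u,v)\in S_w$. The pairs $\{v',v''\}$ that form a block with $v$ partition $V\setminus\{v\}$. We claim:
\begin{equation}\label{eq-parity}
\text{if such a pair meets $V_w$, then exactly one of $(u,v')$, $(u,v'')$ is in $S_w$.}
\end{equation}
Say $v''\in V_w$, and use the notation of Claim~\ref{claim-parallel}. Then $\partial(w,M'')=\partial(w,y)=i-1$, and $\partial(w,M)$ is $i-1$ or $i-2$. Each of $y',y''$ is adjacent to both $x$ and $y$, so its distance from $w$ is $i-1$ or $i$. Multiply Eq.~(\ref{eq-parallel}) by $2^i$. The left side becomes $0$ or $2$, and the right side becomes
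\[
1+2^{i-\partial(w,y')}-2^{i-\partial(w,y'')}.
\]
So exactly one of the two powers equals $2$, which is (\ref{eq-parity}).

The row $u$ contains $2^{i-1}-1$ vertices of $S_w$ other than $(u,v)$. By (\ref{eq-parity}), at most $2^{i-1}-1$ of the pairs meet $V_w$. But $|V_w\setminus\{v\}|=2(2^{i-1}-1)$, so $V_w\setminus\{v\}$ is a union of pairs. Thus $\overline{V}_w$ is closed under addition.

Finally, (\ref{eq-parity}) shows that, for every $u\in U_w$, the function $\beta_w(u,\cdot)$ takes the value $1$ on either none or exactly two of the elements of a block contained in $V_w$. So $\beta_w(u,\cdot)$ is additive. The statements for rows follow by symmetry.
\end{proof}

\subsection{Proof of Theorem~\ref{theo-grid}}\label{sect-finish}

Choose $w\in\Gamma_d(x)$, so that $U_w=U$ and $V_w=V$. The map $v\mapsto\beta_w(\cdot,v)$ from $\overline{V}$ to $\F_2^{U}$ respects addition and sends only $0$ to $0$. It is injective, because $v+v'\neq0$ for $v\neq v'$. Hence $\overline{V}$ is a vector space over $\F_2$ with $2^d$ elements, and so is $\overline{U}$. We identify each of them with $\F_2^d$.

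Now let $w$ be any vertex, and let $i=\partial(x,w)$. By Lemmas~\ref{lemma-lines}$(i)$ and~\ref{lemma-form}, $\overline{U}_w$ and $\overline{V}_w$ are subspaces of dimension $i$, and $\beta_w$ is a bilinear pairing between them. It is non-degenerate by the definition of $U_w$ and $V_w$. Choose dual bases $u_1,\ldots,u_i$ and $v_1,\ldots,v_i$, and put
\[
X_w=u_1v_1^{\top}+\cdots+u_iv_i^{\top}.
\]
In particular, $X_x=0$ and $X_{(u,v)}=uv^{\top}$. Let $Y=\{x\}\cup\Gamma(x)$.

\begin{claim}\label{claim-rank}
For every vertex $w$ and every $y\in Y$, we have $\rk(X_w-X_y)=\partial(w,y)$.
\end{claim}

\begin{proof}
Extend $u_1,\ldots,u_i$ and $v_1,\ldots,v_i$ to bases of $\F_2^d$. In these coordinates $X_w=\operatorname{diag}(I_i,0)$, which settles the case $y=x$. Let $y=(u,v)$. If $u\notin U_w$ we may take $u$ as the next basis vector, and likewise for $v$. So the rank of $X_w-uv^{\top}$ is $i+1$ if both $u\notin U_w$ and $v\notin V_w$, and it is $i$ if just one of these holds.

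If $u\in U_w$ and $v\in V_w$, then $X_w-uv^{\top}$ vanishes outside its leading $(i\times i)$-block. This block differs from $I_i$ by a matrix of rank $1$ and has determinant $1-\beta_w(u,v)$. So the rank is $i-1$ if $y\in S_w$, and $i$ otherwise. By Lemma~\ref{lemma-lines}$(ii)$, the rank is $\partial(w,y)$ in every case.
\end{proof}

The vectors $2\hat{y}-\hat{x}$, $y\in\Gamma(x)$, are orthogonal to $\hat{x}$. Their Gram matrix has entries $3$, $1$ and $0$ for equal, adjacent and non-adjacent vertices. So it is $I+J\otimes I+I\otimes J$, which is positive definite. Hence the $n^2+1$ vectors $\hat{y}$, $y\in Y$, form a basis of $\mathbb{R}^{n^2+1}$. Let $G$ be their Gram matrix, and let $\kappa_w=(2^{-\partial(w,y)})_{y\in Y}$. Then, for all vertices $w,w'$,
\[
2^{-\partial(w,w')}=\ip{\hat{w}}{\hat{w}'}=\kappa_w^{\top}G^{-1}\kappa_{w'}.
\]
Lemma~\ref{lemma-rep} also applies to $Bil_2(d\times d)$. By Claim~\ref{claim-rank}, the vectors representing the matrices $X_y$, $y\in Y$, have Gram matrix $G$, so they too form a basis. By the same claim, their inner products with the vector representing $X_w$ are the entries of $\kappa_w$. Therefore
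\[
2^{-\rk(X_w-X_{w'})}=\kappa_w^{\top}G^{-1}\kappa_{w'}=2^{-\partial(w,w')}.
\]
Thus $w\mapsto X_w$ preserves distances, and in particular it is injective. The two graphs have the same number of vertices, so this map is an isomorphism. \qed

\section{Main result}\label{sect-main}

We now drop the assumption of Section~\ref{sect-grid} on the local graphs, and prove Proposition~\ref{prop-local}. Let $x$ be a vertex of $\Gamma$, and let $\Delta$ be the local graph at $x$. It has $n^2$ vertices and is regular of valency $a_1=2n-2$.

\subsection{Eigenvalues of the local graphs}

\begin{lemma}\label{lemma-eigen}
If $\eta$ is an eigenvalue of $\Delta$ with an eigenvector orthogonal to $\mathbf{1}$, then $\eta+2=n$ or $|\eta+2|\leq1$.
\end{lemma}

\begin{proof}
Let $f$ be such an eigenvector of norm $1$, extended by zero to all of $\Gamma$. Put $\xi=\eta+1$ and $\phi=8Kf$. Let $p$, $r$ and $g$ be the restrictions to $\Gamma_2(x)$ of $Af$, $A_3f$ and $\phi$, respectively. The functions $f$, $Tf$, $A_2f$ and $\phi$ vanish at $x$. Since $\sum_iA_if=Jf=0$, their other relevant restrictions are as follows:
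\[
\begin{array}{c|cccc}
 & f & Tf & A_2f & \phi\\ \hline
\text{on }\Gamma(x) & f & \xi f & -\xi f & 2(\xi+2)f\\
\text{on }\Gamma_2(x) & 0 & p & -p-r & g=2p-r
\end{array}
\]
Moreover, $Tf$ vanishes at distance greater than $2$ from $x$, and $A_2f$ at distance greater than $3$. We shall compute four inner products.

The equation $A^2=n^2I+2mA+6A_2$ can be written as
\begin{equation}\label{eq-square}
T^2=m^2I+(2m+2)T+6A_2.
\end{equation}
Hence $\xi^2+\ip{p}{p}=\ip{Tf}{Tf}=m^2+(2m+2)\xi-6\xi$. Lemma~\ref{lemma-krein} gives $\ip{Tf}{\phi}=\frac12m^2\ip{f}{\phi}$, that is, $2\xi(\xi+2)+\ip{p}{g}=m^2(\xi+2)$. Using also $r=2p-g$ and $b_2=(m-2)^2$, we find
\begin{equation}\label{eq-three}
\ip{p}{p}=m^2+(2m-4)\xi-\xi^2,\quad
\ip{p}{g}=(\xi+2)(m^2-2\xi),\quad
\ip{p}{r}=-b_2\xi.
\end{equation}

Next, let $h$ be as in Lemma~\ref{lemma-krein}. By Eq.~(\ref{eq-square}),
\[
h=6(T+A_2)f-\tfrac34b_2\,Tf+\tfrac18b_2m^2f.
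\]
So $h$ equals $\frac18b_2(m^2-6\xi)f$ on $\Gamma(x)$ and $-6r-\frac34b_2\,p$ on $\Gamma_2(x)$, and it vanishes beyond $\Gamma_3(x)$. As $\phi$ is a linear combination of columns of $K$, Lemma~\ref{lemma-krein} gives
\[
\sum_z h(z)\,(8K_{xz}-1)\,\phi(z)=0.
\]
The factor $8K_{xz}-1$ equals $3$, $1$ and $0$ on $\Gamma(x)$, $\Gamma_2(x)$ and $\Gamma_3(x)$, respectively, and $\phi(x)=0$. Therefore
\[
\tfrac34b_2(m^2-6\xi)(\xi+2)-6\ip{r}{g}-\tfrac34b_2\ip{p}{g}=0,
\]
and Eq.~(\ref{eq-three}) turns this into
\begin{equation}\label{eq-four}
\ip{r}{g}=-\tfrac12b_2\,\xi(\xi+2).
\end{equation}

By the Cauchy--Schwarz inequality, the relation $g=2p-r$, and Eqs.~(\ref{eq-three}) and~(\ref{eq-four}),
\begin{align*}
0\leq\ip{p}{p}\ip{g}{g}-\ip{p}{g}^2
&=\ip{p}{r}\ip{p}{g}-\ip{p}{p}\ip{r}{g}\\
&=\tfrac12b_2\,\xi(\xi+2)\big(\ip{p}{p}-2m^2+4\xi\big)\\
&=-\tfrac12b_2\,\xi(\xi+2)(\xi-m)^2.
\end{align*}
As $d\geq3$, we have $b_2>0$. So $\xi=m$ or $-2\leq\xi\leq0$, and the lemma follows.
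\end{proof}

\subsection{Proof of Proposition~\ref{prop-local} and Theorem~\ref{theo-main}}

Let $B$ be the adjacency matrix of $\Delta$ plus $2I$. Then $B\mathbf{1}=2n\mathbf{1}$ and
\[
\operatorname{tr}B^2=n^2(2n+2).
\]
By Lemma~\ref{lemma-eigen}, each of the $n^2-1$ eigenvalues of $B$ on $\mathbf{1}^{\perp}$ equals $n$ or lies in $[-1,1]$. The trace shows that the sum of the squares of those in $[-1,1]$ is an integer multiple of $n^2$. This sum is at most $n^2-1$, so it is zero.

Thus the only eigenvalues of $B$ on $\mathbf{1}^{\perp}$ are $n$ and $0$, and hence $B^2=nB+2J$. Comparing entries, we see that adjacent vertices of $\Delta$ have $n-2$ common neighbours in $\Delta$, and that distinct non-adjacent vertices have two. Since $n\geq7$, Result~\ref{res-shr} shows that $\Delta$ is the $(n\times n)$-grid. This proves Proposition~\ref{prop-local}, and Theorem~\ref{theo-main} now follows from Theorem~\ref{theo-grid}. \qed

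\section{Concluding remarks}\label{sect-remarks}

The hypothesis $d\geq3$ enters in an essential way through the inequality $b_2>0$ in Lemma~\ref{lemma-eigen}. It cannot be omitted, since the complement of the Shrikhande graph has the intersection array of $Bil_2(2\times2)$.

On the way to Theorem~\ref{theo-main}, Gavrilyuk and Koolen prove a covering theorem \cite[Theorem~1.2]{GK} for locally grid graphs in which the intersection numbers are prescribed only up to distance $2$. We neither use nor reprove that result. Our global step is short because it uses the whole intersection array, in Lemmas~\ref{lemma-rep} and~\ref{lemma-lines}.

Finally, for $q=2$ and $e>d$ the double root $\xi=m$ in the proof of Lemma~\ref{lemma-eigen} opens up into an interval \cite[Proposition~1.1]{GK}, and the trace argument no longer applies. It would be interesting to know whether the representation can be used to determine the local graphs in the cases $e\in\{d+1,d+2,d+3\}$ not covered by Metsch's theorem.

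\end{document}
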